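\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{THM}{Theorem}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\fc}{\mathfrak c}
\newcommand{\e}{\varepsilon}
\newcommand{\cstar}{$\mathrm{C}^*$}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ell}{Ell}
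\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\dv}{div}

\title{Nonseparable \cstar-algebras with a prescribed invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every infinite-dimensional separable UHF algebra $A$ and every uncountable cardinal $\kappa$, the Elliott invariant of $A$ is shared by $2^\kappa$ approximately matricial \cstar-algebras of density character $\kappa$. This removes the divisibility assumption from a theorem of Farah and Manhal. We also show that a separable \cstar-algebra which is not of type I has $2^\kappa$ nonisomorphic inductive limits of density character $\kappa$ along approximately inner endomorphisms, provided that it absorbs the Jiang--Su algebra or that $\kappa\leq 2^{\aleph_0}$. The bound $2^{\aleph_0}$ is optimal, even for simple AH algebras.
\end{abstract}

\maketitle

By a theorem of Glimm (\cite{Gl1}), a separable UHF algebra $A$ is determined by its generalized integer $n_A$, and hence by its Elliott invariant $\Ell(A)$. The study of the nonseparable case goes back to Dixmier (\cite{Dix}). There one has to distinguish the UHF algebras from the \emph{approximately matricial} (AM) algebras, those in which a directed family of full matrix subalgebras has dense union (\cite{FK1}). Farah and Katsura (\cite{FK2}) found $2^\kappa$ AM algebras with the invariant of $M_{2^\infty}$ in each uncountable density character $\kappa$. This is as many as there are \cstar-algebras of that size. Farah and Manhal (\cite[Theorem~1]{FM}) replaced $M_{2^\infty}$ by any $A$ such that $p^\infty$ divides $n_A$ for some prime $p$, and left open the case of $\bigotimes_{p\text{ prime}}M_p(\bbC)$. For generalized integers of the latter kind, Bezushchak and Oliynyk (\cite{BO}) had obtained algebraic examples of uncountable dimension as unions of chains of countable-dimensional ones, a method that stops at $\aleph_1$. We show that no divisibility assumption is needed.

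\begin{THM}\label{T.AM}
Let $A$ be an infinite-dimensional separable UHF algebra and let $\kappa$ be an uncountable cardinal. There are $2^\kappa$ nonisomorphic unital AM algebras of density character $\kappa$ whose Elliott invariant is $\Ell(A)$.
\end{THM}

In \cite[\S 6]{FM} it was asked whether the invariant of \emph{every} separable, simple, nuclear $A$ is shared by $2^\kappa$ simple nuclear algebras of density character $\kappa$, or by at least two, or by at least one. It was observed there that one exists if $A$ is $\cZ$-stable (that is, $A\cong A\otimes\cZ$ for the Jiang--Su algebra $\cZ$), and that two exist if $A$ also absorbs a matrix algebra. For the algebras of R\o rdam (\cite{Ror}) and Villadsen (\cite{Vil1}) even existence was left open.

We say that $B$ is an \emph{inflation} of $A$ if $B$ is the inductive limit of a directed system of copies of $A$ whose connecting maps are approximately inner. An inflation has the $K$-theory, the traces and the Cuntz semigroup of $A$, and it inherits simplicity and nuclearity (Lemma~\ref{L.invariants}). Write $\fc=2^{\aleph_0}$.

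\begin{THM}\label{T.inflations}
Let $A$ be a separable \cstar-algebra which is not of type I and let $\kappa$ be an uncountable cardinal. If $A$ is $\cZ$-stable or $\kappa\leq\fc$, then $A$ has $2^\kappa$ nonisomorphic inflations of density character $\kappa$.
\end{THM}

\begin{COR}\label{C.question}
Let $A$ be separable, simple and nuclear, and let $\kappa$ be uncountable. In each of the following cases there are $2^\kappa$ nonisomorphic simple nuclear \cstar-algebras of density character $\kappa$ whose Elliott invariant is $\Ell(A)$.
\begin{enumerate}
\item $\kappa\leq\fc$.
\item $\Ell(A)\cong\Ell(A\otimes\cZ)$. This holds if $A$ is unital and $K_0(A)$ is weakly unperforated.
\end{enumerate}
\end{COR}

The strongest form of the question therefore has a positive answer for $\cZ$, for all classifiable algebras and for R\o rdam's algebra in every uncountable cardinality, and for all algebras up to $\fc$. We do not settle it for perforated $K_0$-groups above $\fc$. We do prove that the bound in Theorem~\ref{T.inflations} is exact, and that above $\fc$ even existence can fail once the Cuntz semigroup is added to the invariant.

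\begin{THM}\label{T.bound}
There is a simple, separable, unital, infinite-dimensional AH algebra $A$ such that every simple unital \cstar-algebra $B$ with $(\Cu(B),\langle 1_B\rangle)\cong(\Cu(A),\langle 1_A\rangle)$ has density character at most $\fc$. In particular, $A$ has no inflation of density character greater than $\fc$.
\end{THM}

All results are proved in ZFC. In \S\ref{S.twisted} we replace the commutation relations of \cite{FM} by a twisting that is available in every noncommutative unital algebra. The AM algebras are constructed in \S\ref{S.product}, and the inflations of a general algebra in \S\ref{S.ad}. Isomorphism classes are counted in \S\ref{S.many}, and Theorem~\ref{T.bound} is proved in \S\ref{S.bound}. We write $F\Subset X$ if $F$ is a finite subset of $X$, identify $n\in\bbN$ with $\{0,\dots,n-1\}$, and use minimal tensor products. For the set-theoretic background see \cite{FaBook}.

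\section{Inflations and twisted tensor powers}\label{S.twisted}

An endomorphism of a separable \cstar-algebra $A$ is \emph{approximately inner} if it is a pointwise norm limit of automorphisms $\Ad u$, with $u$ a unitary multiplier of $A$. Such a map is isometric. For the Elliott invariant see \cite{RorBook}.

\begin{lemma}\label{L.invariants}
If $B$ is an inflation of $A$, then each of the canonical maps $A\to B$ induces an isomorphism of the Elliott invariants and of the Cuntz semigroups. If $A$ is simple, nuclear or unital, then so is $B$.
\end{lemma}

\begin{proof}
An approximately inner endomorphism acts as the identity on the scaled preordered group $K_0$, on $K_1$, on the cone of lower semicontinuous traces, and on $\Cu$. These functors are continuous with respect to inductive limits (for the last two see \cite{ERS} and \cite{APT}). The norm of a trace on $B$ is the supremum of the norms of its restrictions, so it is preserved as well. Simplicity and nuclearity pass to inductive limits with injective connecting maps, and if $A$ is unital then the connecting maps are unital.
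\end{proof}

Consider a functor $\bbF$ from finite linear orderings and strictly increasing maps to separable \cstar-algebras and injective $^*$-homomorphisms. It extends to all linear orderings by $\bbF(I)=\varinjlim_{F\Subset I}\bbF(F)$. If $a\in\bbF(\{0\})$ and $\xi\in I$, then $a_\xi\in\bbF(I)$ denotes the image of $a$ under the map induced by $0\mapsto\xi$.

\begin{definition}\label{D.order}
The functor $\bbF$ \emph{detects order} if there are contractions $a$ and $b$ in $\bbF(\{0\})$ such that $\|[a_0,b_1]\|\neq\|[a_1,b_0]\|$ in $\bbF(\{0,1\})$.
\end{definition}

The following construction is modelled on the relations in \cite[\S 5]{FM}. It is an elementary instance of deformation by commuting flows (cf.\ \cite{Rie}).

\begin{example}\label{E.twisted}
Let $D$ be separable, unital and noncommutative. Fix a self-adjoint $h\in D$ and a contraction $c\in D$ with $[h,c]\neq0$. The function
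\[
f(t)=[\Ad e^{ith\otimes h}(c\otimes1),\,1\otimes c]
\]
satisfies $f'(0)=i[h,c]\otimes[h,c]\neq0$. After rescaling $h$ we may therefore assume $f(1)\neq0$.

For a finite linear ordering $F$ let $D_F=\bigotimes_{\xi\in F}(D\otimes D)$, and let $h_\xi$ and $k_\xi$ be the copies of $h\otimes1$ and $1\otimes h$ in the $\xi$th factor. For disjoint subsets $P$ and $Q$ of a finite linear ordering let
\[
\textstyle\Omega(P,Q)=\exp\bigl(i\sum\{h_\xi k_\eta\mid\xi\in P,\ \eta\in Q,\ \xi<\eta\}\bigr).
\]
All the $h_\xi$ and $k_\eta$ commute, and hence pairwise disjoint $P,Q,R$ satisfy
\begin{equation}\label{Eq.cocycle}
\Omega(P\cup Q,R)\,\Omega(P,Q)=\Omega(P,Q\cup R)\,\Omega(Q,R).
\end{equation}
For $F\subseteq G$ embed $D_F$ into $D_G$ by $d\mapsto\Ad\Omega(F,G\setminus F)(d\otimes1)$. Since $\Omega(Q,R)$ commutes with $D_P\otimes 1$, \eqref{Eq.cocycle} shows that these maps make $F\mapsto D_F$ a functor. It detects order: for $a=c\otimes1$ and $b=1\otimes c$ we have $\|[a_0,b_1]\|=\|f(1)\|$ and $[a_1,b_0]=0$.
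\end{example}

\begin{proposition}\label{P.Z}
If $A\neq0$ is separable and $\cZ$-stable, then there is a functor $\bbF$ which detects order and such that every $\bbF(I)$ is an inflation of $A$.
\end{proposition}

\begin{proof}
Take $D=\cZ$ and $\bbF(F)=A\otimes\cZ\otimes D_F$. Order is detected by $e\otimes1\otimes a$ and $e\otimes1\otimes b$, where $e\in A$ is positive of norm one. By \cite{JS} we have $\cZ\otimes D_F\cong\cZ$, and every unital endomorphism of $\cZ$ is approximately inner. The connecting maps thus become approximately inner endomorphisms of $A\otimes\cZ\cong A$.
\end{proof}

\section{Product systems}\label{S.product}

An inflation of a UHF algebra is locally approximated by full matrix algebras, but above $\aleph_1$ this property is weaker than being AM (\cite{FK1}). In this section we construct a directed family of matrix algebras. We begin with Example~\ref{E.twisted} for $D=M_2(\bbC)\oplus M_3(\bbC)$ and enlarge the functor in countably many steps. The $K$-theory of the intermediate algebras is described by polynomials, as it is for fixed point algebras of product type actions (\cite{Ha}).

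A \emph{graded space of degree $d$} is a finite-dimensional Hilbert space with an orthogonal decomposition $W=W_0\oplus\dots\oplus W_d$. Morphisms between graded spaces of the same degree are required to preserve the decomposition, so that $\End(W)=\bigoplus_i\mathcal B(W_i)$. Spaces of the same degree have a direct sum. Under tensor products the degrees add, and $(W\otimes W')_k=\bigoplus_{i+j=k}W_i\otimes W'_j$. An ordinary Hilbert space is given degree $0$. In $\bbZ[x]$ put
\[
s=3x-1,\qquad t=1-2x,\qquad\text{so that}\quad s+t=x\quad\text{and}\quad 2s+3t=1.
\]
The \emph{class} of $W$ is $[W]=\sum_i\dim(W_i)s^it^{d-i}\in\bbZ[x]$. It is additive and multiplicative. The polynomials $s^it^{d-i}$, for $i\leq d$, are linearly independent, so graded spaces of the same degree and class are unitarily isomorphic. Let $V$ be the space of degree $1$ with $V_0=\bbC^3$ and $V_1=\bbC^2$. Then $[V]=1$.

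Let $J=[1/3,1/2]$. Call $f\in\bbZ[x]$ \emph{positive} if $f>0$ on $J$, and call $\phi\in\bbZ[x]$ \emph{admissible} if it maps $J$ into the interior of $J$. In the latter case $s\circ\phi$ and $t\circ\phi$ are positive.

\begin{lemma}\label{L.Polya}
A positive polynomial is the class of a graded space of any sufficiently large degree.
\end{lemma}

\begin{proof}
Using $x=s+t$ and $1=2s+3t$, write the polynomial as a homogeneous form in $s$ and $t$ with integer coefficients. This form is strictly positive on the segment $2s+3t=1$, $s,t\geq0$. By P\'olya's theorem (\cite[\S 2.24]{HLP}), its product with $(2s+3t)^n$ has positive coefficients for all large $n$. Take these coefficients as the dimensions.
\end{proof}

The next lemma is what allows us to avoid infinite divisibility. A related use of moments with values in a prescribed group appears in \cite{ER}.

\begin{lemma}\label{L.average}
Fix $d$. For every sufficiently large $q\in\bbN$ there are admissible $\phi_1,\dots,\phi_L$ and positive $w_1,\dots,w_L$ such that $\sum_lw_l=q$ and $\sum_lw_l\cdot(f\circ\phi_l)$ is constant for every $f\in\bbZ[x]$ of degree at most $d$.
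\end{lemma}

\begin{proof}
The ring $\bbZ[x]$ is dense in $C(J,\bbR)$. Indeed, rounding the coefficients $\lambda_i$ of a Bernstein polynomial $\sum_{i\leq n}\lambda_ix^i(1-x)^{n-i}$ to integers changes it on $J$ by at most $(n+1)(2/3)^n$.

Write $v(\phi)=(1,\phi,\dots,\phi^d)$. Fix an integer $n$. If $M$ is large and $g\in\bbZ[x]$ is within $M^{-2}$ of the constant $(5/12-n)/M$ on $J$, then $n+ig$ is admissible for $M\leq i\leq M+d$. The $(d+1)$st difference of $i\mapsto v(n+ig)$ vanishes. Therefore $v(n)$ is an integer combination of the vectors $v(n+ig)$, for $M\leq i\leq M+d$. We can thus choose admissible $\phi_1,\dots,\phi_{L'}$ such that the $\bbZ$-span of the $v(\phi_l)$ contains $v(0),\dots,v(d)$. Note that the latter vectors form a basis of $\bbQ^{d+1}$.

Fix distinct rationals $c_0,\dots,c_d$ in the interior of $J$ and let $b=\sum_iv(c_i)\in\bbQ^{d+1}$. Take admissible $\psi_i$ close to the constants $c_i$ on $J$, and a small $\e>0$. The Vandermonde matrix of the $c_i$ is invertible, so the equation
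\[
\textstyle\sum_{i\leq d}r_i\,v(\psi_i)=b-\e\sum_{l\leq L'}v(\phi_l)
\]
has a solution in $C(J,\bbR)$ with every $r_i$ close to $1$. Append the $\psi_i$ to our list to obtain $\phi_1,\dots,\phi_L$, and for $w\in C(J,\bbR)^L$ let $\Theta w=\sum_lw_lv(\phi_l)$. We have found a solution of $\Theta w=b$ with strictly positive coordinates.

By the choice of the first $L'$ polynomials, there is a constant rational matrix $\Sigma$ with $\Theta\Sigma=\mathrm{id}$, and there is $w^0\in\bbZ^L$ with $\Theta w^0=v(0)=(1,0,\dots,0)$. If $w'\in\bbQ[x]^L$ is close enough to $w$, then $w'+\Sigma(b-\Theta w')$ is a strictly positive solution in $\bbQ[x]^L$. Clearing the denominators gives $w^1\in\bbZ[x]^L$ with positive coordinates and $\Theta w^1\in\bbZ^{d+1}$. Let $q_1=\sum_lw^1_l$, a positive integer. Given $q$, write $q=mq_1+r$ with $0\leq r<q_1$. For large $q$ the vector $mw^1+rw^0$ has positive coordinates, and it is as required.
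\end{proof}

The following is a discrete variant of Arveson's notion (\cite{Arv}).

\begin{definition}
A \emph{product system} $E$ consists of graded spaces $E_{FG}$ of class $1$, for finite linear orderings $F\subseteq G$, and of unitary morphisms
\[
\mu_{FGK}\colon E_{FG}\otimes E_{GK}\to E_{FK},\qquad F\subseteq G\subseteq K,
\]
which form an associative multiplication with units $E_{FF}=\bbC$. The data are required to depend only on the isomorphism types of $(F,G)$ and of $(F,G,K)$. For a nonzero graded space $W$, define a functor by
\[
\bbF_{W,E}(F)=\End(W\otimes E_{\emptyset F}),
\]
with the connecting maps $a\mapsto\Ad(1_W\otimes\mu_{\emptyset FG})(a\otimes1_{E_{FG}})$.
\end{definition}

\begin{example}\label{E.system}
Use the notation of Example~\ref{E.twisted} with $D=\End(V)$. Let $E_{FG}=\bigotimes_{\xi\in G\setminus F}(V\otimes V)$, with the factors in increasing order, so that $D_{G\setminus F}\subseteq\End(E_{FG})$. Let $\mu_{FGK}$ sort the factors and then apply $\Omega(G\setminus F,K\setminus G)$. Associativity is \eqref{Eq.cocycle}. The connecting maps of $\bbF_{\bbC,E}$ extend those of $F\mapsto D_F$, and hence $\bbF_{\bbC,E}$ detects order.
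\end{example}

\begin{lemma}\label{L.step}
Suppose that $E$ is a product system, $[W]=N$ is a positive integer, and $k\in\bbN$. For every sufficiently large $q$ there are a product system $E'$, a graded space $W'$ with $[W']=Nq$, and unital embeddings
\[
\theta_F\colon\bbF_{W,E}(F)\to\bbF_{W',E'}(F),
\]
natural in $F$, such that for $|F|\leq k$ the range of $\theta_F$ is included in a unital subalgebra isomorphic to $M_{Nq}(\bbC)$.
\end{lemma}

\begin{proof}
Let $d$ bound the degrees of $W\otimes E_{\emptyset F}$ for $|F|\leq k$, and take $\phi_l$ and $w_l$ from Lemma~\ref{L.average}. By Lemma~\ref{L.Polya} there are graded spaces $S_l$, $T_l$ and $U_l$, all of the same degree $e$, with the classes $s\circ\phi_l$, $t\circ\phi_l$ and $w_l$. For $X$ of degree $n$ let
\[
\textstyle\Phi_l(X)=\bigoplus_{i\leq n}X_i\otimes S_l^{\otimes i}\otimes T_l^{\otimes(n-i)},
\]
where $X_i$ is treated as an ordinary Hilbert space. This space has degree $ne$ and class $[X]\circ\phi_l$. With $\Phi_l(\bigoplus_ia_i)=\bigoplus_ia_i\otimes1\otimes1$ we obtain a faithful $^*$-functor. The formula
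\[
(v\otimes\sigma\otimes\tau)\otimes(v'\otimes\sigma'\otimes\tau')\mapsto(v\otimes v')\otimes(\sigma\otimes\sigma')\otimes(\tau\otimes\tau')
\]
defines unitaries $\Phi_l(X)\otimes\Phi_l(X')\to\Phi_l(X\otimes X')$. They are natural in $X$ and $X'$ and associative, and we use them as identifications. Applying $\Phi_l$ to $E$ and $\mu$ therefore gives a product system. Let
\[
\textstyle E'_{FG}=\bigotimes_l\Phi_l(E_{FG}),\qquad W'=\bigoplus_lU_l\otimes\Phi_l(W),
\]
with the factorwise multiplication $\mu'$. Then $E'$ is a product system and $[W']=\sum_lw_lN=Nq$. Rearranging the factors, we have
\begin{equation}\label{Eq.decomposition}
\textstyle W'\otimes E'_{\emptyset F}=\bigoplus_l\Phi_l(W\otimes E_{\emptyset F})\otimes R_{l,F},\qquad R_{l,F}=U_l\otimes\bigotimes_{l'\neq l}\Phi_{l'}(E_{\emptyset F}).
\end{equation}
Let $\theta_F(a)=\bigoplus_l\Phi_l(a)\otimes1$. On the $l$th summand, $1_{W'}\otimes\mu'_{\emptyset FG}$ is the tensor product of $\Phi_l(1_W\otimes\mu_{\emptyset FG})$ with a unitary between the remaining factors. Hence $\theta$ commutes with the connecting maps.

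Now let $|F|\leq k$, and let $n\leq d$ be the degree of $Y=W\otimes E_{\emptyset F}$. The space \eqref{Eq.decomposition} equals $\bigoplus_{i\leq n}Y_i\otimes Z_i$, where
\[
\textstyle Z_i=\bigoplus_lS_l^{\otimes i}\otimes T_l^{\otimes(n-i)}\otimes R_{l,F},
\]
and $\theta_F(a)=\bigoplus_ia_i\otimes1_{Z_i}$. All the $Z_i$ have the same degree $r$. By Lemma~\ref{L.average}, the class $[Z_i]=\sum_lw_l\cdot((s^it^{n-i})\circ\phi_l)$ is a positive integer $m_i$. Thus $Z_i\cong\bbC^{m_i}\otimes V^{\otimes r}$. With the ordinary Hilbert space $H=\bigoplus_iY_i\otimes\bbC^{m_i}$, we have identified \eqref{Eq.decomposition} with $H\otimes V^{\otimes r}$ so that the range of $\theta_F$ lies in $\mathcal B(H)\otimes1$. Comparing the classes gives $\dim H=Nq$.
\end{proof}

\begin{proposition}\label{P.AM}
If $A$ is an infinite-dimensional separable UHF algebra, then there is a functor $\bbF$ which detects order and such that every $\bbF(I)$ is both AM and an inflation of $A$.
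\end{proposition}

\begin{proof}
Write $n_A$ as the product of an infinite sequence of primes. Let $\bbF_0$ be the functor of Example~\ref{E.system} and let $N_0=1$. Given $\bbF_j$ and $N_j$, apply Lemma~\ref{L.step} with $k=j$, taking for $q$ the product of a sufficiently long nonempty block of the next unused primes. This gives $\bbF_{j+1}$ and $N_{j+1}=N_jq$. The functor $\bbF=\varinjlim_j\bbF_j$ detects order because $\bbF_0$ does.

Whenever $F\Subset I$ and $|F|\leq j$, we have unital inclusions
\[
\bbF_j(F)\subseteq C_{j,F}\subseteq\bbF_{j+1}(F),\qquad C_{j,F}\cong M_{N_{j+1}}(\bbC),
\]
inside $\bbF(I)$. Any two algebras $C_{j,F}$ and $C_{j',F'}$ are included in $C_{j'',F\cup F'}$ for all large $j''$, and the union of these algebras is dense. So $\bbF(I)$ is AM. For a fixed $F$, the same inclusions and Glimm's theorem give $\bbF(F)\cong A$. Finally, every unital endomorphism of $A$ is approximately inner.
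\end{proof}

\section{Almost disjoint families}\label{S.ad}

Throughout this section $A$ is separable and not of type I, and $\tilde A$ is its unitization. We associate an inflation of $A$ to every almost disjoint family of infinite subsets of $\bbN$. Families of subsets of $\bbN$ were used in \cite{FaGraphs} to enlarge the CAR algebra. A general $A$ has no tensor factors to work with, and we use a central sequence in their place.

By \cite{Gl2}, $A$ has an irreducible representation $\rho$ on a Hilbert space $H$ whose range contains no nonzero compact operator. The same is then true of $\rho[\tilde A]$. Fix a unit vector $\zeta\in H$, and write $a\zeta$ for $\rho(a)\zeta$ and $\|a\|_\rho$ for $\|\rho(a)\|$. A \emph{term} is a function of $y$ built from $y$, $y^*$ and constants in $\tilde A$ by sums, products and the exponential function. The following lemma is a variation on \cite{KOS} and \cite{AK}.

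\begin{lemma}\label{L.central}
Given $G\Subset A$, finitely many terms $f$, and $\e>0$, there is a contraction $y\in A$ such that
\begin{enumerate}
\item $\|[y,g]\|<\e$ and $\|[y^*,g]\|<\e$ for $g\in G$,
\item $\|y\zeta\|<\e$ and $\|yy^*\zeta-\zeta\|<\e$,
\item $\|f(y)\|_\rho>\|f(0)\|_\rho-\e$ for each of the given terms.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cU$ be a nonprincipal ultrafilter on $\bbN$. The ultrapower $A_\cU$ acts on $H_\cU$. By Glimm's lemma (\cite[Lemma~1.4.11]{BrOz}) there is an orthonormal sequence $(\zeta_n)$ whose vector states converge on $\tilde A$ to that of $\zeta$. If $k(n)$ grows fast enough, then
\[
V_0a\zeta=(a\zeta)_n,\qquad V_1a\zeta=(a\zeta_n)_n,\qquad V_2a\zeta=(a\zeta_{k(n)})_n
\]
define $A$-equivariant isometries $H\to H_\cU$ with orthogonal ranges. The sum $K$ of these ranges is separable, and $T=V_0V_1^*\in\mathcal B(K)$ commutes with the action of $A$.

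There is a contraction $b\in A_\cU$ such that $b$ and $b^*$ act on $K$ as $T$ and $T^*$. To see this, represent an orthonormal basis $(e_i)$ of $K$ by sequences $(e_i^n)_n$ such that $e^n_0,\dots,e^n_n$ are orthonormal for every $n$. Let $T_n$ be the operator on their span with the matrix $(\langle Te_j,e_i\rangle)_{i,j\leq n}$. By Kaplansky's density theorem there is a contraction $b_n\in A$ such that $b_n$ and $b_n^*$ agree with $T_n$ and $T_n^*$ on these vectors up to $1/n$. Take $b=(b_n)$.

The algebra $C=\mathrm C^*(A,b)$ leaves $K$ invariant, and the kernel of its action on $K$ contains $[b,a]$ for all $a\in A$. Let $(h_j)$ be an approximate unit of this kernel, quasicentral in $C$. For large $j$, the contraction $y=(1-h_j)b$ satisfies (1). It acts on $K$ as $T$, so $y\zeta=0$ and $yy^*\zeta=\zeta$, and $f(y)$ acts on $V_2H$ as $f(0)$. In a sequence of contractions representing $y$, therefore, $\cU$-many entries are as required.
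\end{proof}

For contractions $y$ and $z$ consider the unitary
\[
w(y,z)=\exp\bigl(\tfrac\pi2(z^*y-y^*z)\bigr).
\]
Note that $w(y,0)=1$. Suppose for a moment that
\begin{equation}\label{Eq.exact}
[z,y]=[z^*,y]=0,\qquad y\zeta=z\zeta=0,\qquad yy^*\zeta=zz^*\zeta=\zeta.
\end{equation}
Then $z^*y-y^*z$ annihilates $\zeta$, sends $y^*\zeta$ to $z^*\zeta$, and sends $z^*\zeta$ to $-y^*\zeta$. Hence $w(y,z)\zeta=\zeta$ and $w(y,z)y^*\zeta=z^*\zeta$. Let $\e_n=2^{-n-10}$ and $\bar\e=\sum_n\e_n=2^{-9}$. By passing to ultrapowers we find a decreasing sequence $0<\e_n'\leq\e_n^2$ such that these two conclusions hold up to $\e_n$ whenever \eqref{Eq.exact} holds up to $\e_n'$.

Fix a dense subset $A^0=\{d_j\mid j\in\bbN\}$ of the unit ball of $A$. We will choose contractions $y_n\in A$, using the following notation. For $d\in\tilde A$, $m<n$, and $P=\{n_0<\dots<n_r\}$ let
\begin{gather*}
\Delta_n(d)=\max(\|[y_n,d]\|,\|[y_n^*,d]\|),\qquad w_{mn}=w(y_m,y_n),\\
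v_P=w_{n_{r-1}n_r}\cdots w_{n_0n_1},\qquad c_P=v_Py_{n_0}v_P^*.
\end{gather*}
In particular $c_{\{n\}}=y_n$. Choose $y_n$ recursively by Lemma~\ref{L.central}, with $\e=\e'_n$ and $G=\{y_m\mid m<n\}\cup\{d_j\mid j\leq n\}$. The terms are the commutators $[c_P,c_Q^*]$ in (c) below, regarded as functions of $y_n$. We obtain the following.
\begin{enumerate}
\item[(a)] $\Delta_n(y_m)\leq\e_m\e_n$ for $m\neq n$, and $\sum_n\Delta_n(a)<\infty$ for $a\in A^0$.
\item[(b)] $\|y_n\zeta\|\leq\e_n$ and $\|y_n^*\zeta\|\geq1-\e_n$. If $m<n$, then $\|w_{mn}\zeta-\zeta\|\leq\e_m$ and $\|w_{mn}y_m^*\zeta-y_n^*\zeta\|\leq\e_m$.
\item[(c)] If $P,Q\subseteq n+1$ and both $P\cap n$ and $Q\cap n$ are nonempty, then
\[
\|[c_P,c_Q^*]\|_\rho\geq\|[c_{P\cap n},c_{Q\cap n}^*]\|_\rho-\e_n.
\]
\end{enumerate}
Since $\|[e^{ih},d]\|\leq\|[h,d]\|$ for self-adjoint $h$, every $d\in\tilde A$ satisfies
\begin{equation}\label{Eq.Lipschitz}
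\textstyle\|[w_{mn},d]\|\leq4(\Delta_m(d)+\Delta_n(d)),\qquad\|[c_P,d]\|\leq17\sum_{n\in P}\Delta_n(d).
\end{equation}

\begin{lemma}\label{L.meet}
Let $P,Q\Subset\bbN$ be nonempty. Then $\|[c_P,c_Q^*]\|\leq1/4$ if $P\cap Q=\emptyset$, and $\|[c_P,c_Q^*]\|\geq3/4$ otherwise.
\end{lemma}

\begin{proof}
If $P$ and $Q$ are disjoint, then (a) and two applications of \eqref{Eq.Lipschitz} give the bound $17^2\bar\e^2<1/4$. Suppose $k\in P\cap Q$, and let $P'=P\cap(k+1)$ and $Q'=Q\cap(k+1)$. By (b) and telescoping,
\[
\|v_{P'}\zeta-\zeta\|\leq\bar\e\qquad\text{and}\qquad\|v_{P'}y^*_{\min P}\zeta-y_k^*\zeta\|\leq\bar\e.
\]
Hence $\|c_{P'}\zeta\|\leq2\bar\e$ and $\|c_{P'}^*\zeta-y_k^*\zeta\|\leq2\bar\e$, and the same holds for $Q'$. Therefore
\[
|\langle[c_{P'},c_{Q'}^*]\zeta,\zeta\rangle|=|\langle c_{Q'}^*\zeta,c_{P'}^*\zeta\rangle-\langle c_{P'}\zeta,c_{Q'}\zeta\rangle|\geq1-7\bar\e.
\]
Applying (c) at each $n>k$, we get $\|[c_P,c_Q^*]\|\geq1-8\bar\e>3/4$.
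\end{proof}

Let $X$ be an almost disjoint family of infinite subsets of $\bbN$. For $F\Subset X$ define unitaries in $\tilde A$ by
\[
\textstyle u_{F,0}=1,\qquad u_{F,n+1}=\bigl(\prod_mw_{mn}\bigr)u_{F,n}.
\]
The product is taken, in increasing order, over those $m<n$ for which $m$ and $n$ are consecutive elements of some $x\in F$. Thus $u_{F,k}$ depends only on $\{x\cap k\mid x\in F\}$, and $u_{\{x\},k}=v_{x\cap k}$ for $k>\min x$. Let $\sigma_{F,k}=\Ad u_{F,k}$ and let
\[
\sigma_F\colon A\to\ell_\infty(A)/c_0(A)
\]
be the embedding given by the sequence $(\sigma_{F,k})_k$. We identify $A$ with $\sigma_\emptyset[A]$. If $n\notin\bigcup F$, then (a) and \eqref{Eq.Lipschitz} give $\Delta_n(u_{F,k})\leq8|F|\bar\e\e_n$. Therefore every contraction $a\in A$ satisfies
\begin{equation}\label{Eq.outside}
\textstyle\Delta_n(\sigma_{F,k}(a))\leq\Delta_n(a)+|F|\e_n\qquad\text{for all $k$ and all }n\notin\bigcup F.
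\end{equation}
Say that $F$ is \emph{separated at $m$} if $x\cap x'\subseteq m$ for all distinct $x,x'\in F$.

\begin{lemma}\label{L.Cauchy}
Suppose that $F\subseteq K\Subset X$, that $K$ is separated at $m$, and that every member of $K$ meets the interval $[m,k)$. For $a\in A^0$, the elements $a_l=\sigma_{K,l}^{-1}\sigma_{F,l}(a)$ satisfy
\[
\textstyle\sum_{l\geq k}\|a_{l+1}-a_l\|\leq8\sum_{n\geq m}(\Delta_n(a)+|K|\e_n).
\]
\end{lemma}

\begin{proof}
Each $l\geq k$ belongs to at most one $x\in K$. If there is no such $x$, or if $x\in F$, then $a_{l+1}=a_l$. Otherwise let $l'$ be the predecessor of $l$ in $x$. Then $l'\geq m$, neither $l'$ nor $l$ belongs to $\bigcup F$, and $\|a_{l+1}-a_l\|=\|[w_{l'l},\sigma_{F,l}(a)]\|$. Apply \eqref{Eq.Lipschitz} and \eqref{Eq.outside}, and note that each $n\geq m$ occurs at most once as $l$ and at most once as $l'$.
\end{proof}

It follows that for $F\subseteq K$ the automorphisms $\sigma_{K,l}^{-1}\sigma_{F,l}$ converge pointwise to an approximately inner endomorphism $\iota_{FK}$ of $A$, and that $\sigma_K\iota_{FK}=\sigma_F$. Hence
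\[
\textstyle B_X=\overline{\bigcup_{F\Subset X}\sigma_F[A]}
\]
is an inflation of $A$. For $x\in X$ it contains the contraction $c_x=\sigma_{\{x\}}(y_{\min x})$, which is represented by the sequence $(c_{x\cap k})_k$.

\begin{lemma}\label{L.properties}
The algebra $B_X$ has the following properties.
\begin{enumerate}
\item For $x,x'\in X$, the norm $\|[c_x,c_{x'}^*]\|$ is at most $1/4$ if $x\cap x'=\emptyset$, and at least $3/4$ otherwise.
\item If $X$ is infinite, then the density character of $B_X$ is $|X|$.
\item If $x$ is infinite and $X\cup\{x\}$ is almost disjoint, then $(y_n)_{n\in x}$ is a central sequence of $B_X$ if and only if $x\notin X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{L.meet} gives (1). For $x\in X$ it also shows that $\|[y_n,c_x^*]\|$ is at least $3/4$ if $n\in x$ and at most $1/4$ if $n\notin x$. Hence $\|c_x-c_{x'}\|\geq1/4$ for $x\neq x'$, which gives (2), and $(y_n)_{n\in x}$ is not central. The other half of (3) follows from \eqref{Eq.outside}.
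\end{proof}

\begin{lemma}\label{L.continuity}
Let $F$, $G$ and $G_j$, for $j\in\bbN$, be finite subsets of $X$ with $|G_j|=|G|$. Suppose that all the sets $F\cup G_j$ are separated at the same $m$, and that for each $k$ we have $\{x\cap k\mid x\in G_j\}=\{x\cap k\mid x\in G\}$ for all large $j$. Then for $a,b\in A^0$,
\[
\lim_j\|[\sigma_F(a),\sigma_{G_j}(b)]\|=\|[\sigma_F(a),\sigma_G(b)]\|.
\]
\end{lemma}

\begin{proof}
Fix $\e>0$. Increase $m$ so that $F\cup G$ is also separated at $m$, and so that the bound in Lemma~\ref{L.Cauchy} is less than $\e$ for both $a$ and $b$ whenever $|K|\leq|F|+|G|$. Choose $k$ such that every member of $F\cup G$ meets $[m,k)$. Let $G'$ be either $G$ or $G_j$ with $j$ large. Then $\sigma_{G',k}=\sigma_{G,k}$, and Lemma~\ref{L.Cauchy} applies to $K=F\cup G'$. Therefore
\[
\|[\sigma_F(a),\sigma_{G'}(b)]\|=\|[\iota_{FK}(a),\iota_{G'K}(b)]\|
\]
is within $4\e$ of $\|[\sigma_{F,k}(a),\sigma_{G,k}(b)]\|$, which does not depend on $G'$.
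\end{proof}

\section{Non-classification}\label{S.many}

We first count the algebras $B_X$. The second case of the following proof codes stationary sets by ladder systems, a standard device of non-structure theory. Stationary sets were used to distinguish AM algebras in \cite[\S 5]{FK2}.

\begin{proposition}\label{P.small}
If $A$ is separable and not of type I and $\aleph_1\leq\kappa\leq\fc$, then $A$ has $2^\kappa$ nonisomorphic inflations of density character $\kappa$.
\end{proposition}

\begin{proof}
\emph{Case 1: $2^\kappa>\fc$.} Fix an almost disjoint family $X^*$ of cardinality $\kappa$. A sequence $(b_n)$ in a \cstar-algebra $B$ determines the set
\[
\{x\in X^*\mid(b_n)_{n\in x}\text{ is not a central sequence of }B\}.
\]
If $X\subseteq X^*$ and $B\cong B_X$, then $X$ is one of these sets by Lemma~\ref{L.properties}(3). An algebra of density character at most $\fc$ contains only $\fc$ sequences, so it is isomorphic to $B_X$ for at most $\fc$ sets $X$. Since $X^*$ has $2^\kappa$ subsets of cardinality $\kappa$, we are done.

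\emph{Case 2: $2^\kappa=\fc$.} Then $2^\kappa=2^{\aleph_1}$. Identify $\bbN$, by a fixed bijection, with the tree of finite binary sequences. Fix distinct $z_\alpha\in2^\bbN$, for $\alpha<\kappa$, and let $p_\alpha\subseteq\bbN$ be the set of initial segments of $z_\alpha$. For each countable limit ordinal $\delta$ choose a cofinal $\Lambda_\delta\subseteq\delta$ of order type $\omega$ such that the sequence $(z_\alpha)_{\alpha\in\Lambda_\delta}$ converges. Let $K_\delta$ be the compact set consisting of this sequence and its limit. Consider the nodes whose length belongs to $p_\delta$ and which have no extension in $K_\delta$, and let $q_\delta$ be the set of minimal such nodes in the tree ordering.

The set $q_\delta$ is an antichain, and it is met by exactly those branches that lie outside $K_\delta$. It is infinite because $K_\delta$ is not open. We have $|p_\alpha\cap q_\delta|\leq1$, and
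\begin{equation}\label{Eq.ladder}
p_\alpha\cap q_\delta=\emptyset\quad\text{if and only if}\quad z_\alpha\in K_\delta.
\end{equation}
The lengths of the nodes in $q_\gamma\cap q_\delta$ belong to $p_\gamma\cap p_\delta$. So the family $X^*$ of all the $p_\alpha$ and $q_\delta$ is almost disjoint. Give it the separable metrizable topology induced by
\[
p_\alpha\mapsto(0,p_\alpha,p_\alpha),\qquad q_\delta\mapsto(1,q_\delta,p_\delta)
\]
from $\{0,1\}\times\mathcal P(\bbN)^2$. Call $x,x'\in X^*$ \emph{linked} if $x=x'$, or if $\{x,x'\}=\{p_\alpha,q_\delta\}$ with $z_\alpha\in K_\delta$.

\begin{claim}\label{C.linked}
If $x$ and $x'$ are not linked and $x_j\to x'$ in $X^*$, then a single finite set includes $x\cap x_j$ for all large $j$.
\end{claim}

\begin{proof}
If $\alpha\neq\beta$ and $p_{\beta_j}\to p_\beta$, then $p_\alpha\cap p_{\beta_j}=p_\alpha\cap p_\beta$ for large $j$. This settles the case of two branches, and also that of two antichains. In the mixed case $x\cap x'$ is a single node. This node belongs to $x_j$ for large $j$, and is then the only element of $x\cap x_j$.
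\end{proof}

For a set $S$ of countable limit ordinals let $X(S)=\{p_\alpha\mid\alpha<\kappa\}\cup\{q_\delta\mid\delta\in S\}$. There are $2^{\aleph_1}$ such sets $S$ with pairwise stationary symmetric differences (\cite[Lemma~2.1]{FK2}). It thus suffices to derive a contradiction from the assumption that $S\setminus S'$ is stationary and $\Psi\colon B_{X(S)}\to B_{X(S')}$ is an isomorphism.

For $\alpha<\omega_1$ choose $G_\alpha\Subset X(S')$ and $b_\alpha\in A^0$ such that $\|\Psi(c_{p_\alpha}^*)-\sigma_{G_\alpha}(b_\alpha)\|<1/100$. Take a countable elementary submodel $M$ of a sufficiently large $H_\theta$ which contains $A^0$ and all the indexed families chosen so far, and such that $\delta=M\cap\omega_1$ belongs to $S\setminus S'$. Choose $F\Subset X(S')$ and $a\in A^0$ such that $\|\Psi(c_{q_\delta})-\sigma_F(a)\|<1/100$. By \eqref{Eq.ladder} and Lemma~\ref{L.properties}(1), the numbers $N(\alpha)=\|[\sigma_F(a),\sigma_{G_\alpha}(b_\alpha)]\|$ satisfy
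\begin{equation}\label{Eq.gap}
N(\alpha)<1/3\ \text{ if }z_\alpha\in K_\delta,\qquad N(\alpha)>2/3\ \text{ if }z_\alpha\notin K_\delta.
\end{equation}

Each $x\in F\setminus M$ is linked to only finitely many members of $X^*\cap M$. If $x$ is a branch then there are none, because $q_\gamma\in M$ implies $K_\gamma\subseteq M$. If $x=q_\gamma$, then $\gamma>\delta$ because $\delta\notin S'$. So $\Lambda_\gamma\cap M$ is finite, and the limit point of $K_\gamma$ accounts for at most one more branch. Let $R$ consist of $F\cap M$ and of all members of $X^*\cap M$ linked to a member of $F\setminus M$. This is a finite subset of $M$, hence $R\in M$.

For $\alpha<\omega_1$ let $\tau(\alpha)$ record $b_\alpha$, $G_\alpha\cap R$, the least $m$ at which $G_\alpha\cup R$ is separated, and an enumeration of $G_\alpha\setminus R$. We regard the first three entries as discrete and the last as a point of $\bigsqcup_n(X^*)^n$. Thus $\tau$ maps into a separable metrizable space, and we may take $\tau\in M$. For all but countably many $\alpha$, every neighbourhood of $\tau(\alpha)$ has an uncountable preimage. The set of exceptions belongs to $M$, so it is bounded below $\delta$. Fix $\alpha\in\Lambda_\delta$ which is not an exception. Since $K_\delta$ is countable, there are $\beta_j$ such that $z_{\beta_j}\notin K_\delta$ and $\tau(\beta_j)\to\tau(\alpha)$.

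After we discard finitely many $j$, the sets $F\cup G_{\beta_j}$ are separated at a common $m$. Indeed, pairs from the fixed finite set $F\cup R$ cause no difficulty, and pairs from $G_{\beta_j}\cup R$ are controlled by the third entry of $\tau$. Every other pair has one member in $F\setminus M$ and one in $G_{\beta_j}\setminus R$. Since $G_\alpha\subseteq M$, no member of $G_\alpha\setminus R$ is linked to a member of $F\setminus M$, and Claim~\ref{C.linked} applies. Lemma~\ref{L.continuity} now gives $N(\beta_j)\to N(\alpha)$, contradicting \eqref{Eq.gap}.
\end{proof}

For the functors of \S\ref{S.twisted} and \S\ref{S.product} we use Shelah's non-structure theory, in the same way as \cite{FK2} and \cite{FM}. The following is \cite[Lemma~6.4]{FK2} with its definitions spelled out. We use it only for $\kappa\geq\aleph_2$, the range of the invariants of \cite{FS} on which it rests.

\begin{lemma}\label{L.FK}
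Let $\kappa\geq\aleph_2$, and let $\varphi(\bar x,\bar y)$ be a formula in the language of \cstar-algebras, where $\bar x$ and $\bar y$ are $n$-tuples. Suppose that for every linear ordering $I$ of cardinality $\kappa$ we are given a \cstar-algebra $B_I$ of density character $\kappa$ and $n$-tuples of contractions $\bar a_\xi$ in $B_I$, for $\xi\in I$, with the following properties.
\begin{enumerate}
\item If $\xi<\eta$, then $\varphi(\bar a_\xi,\bar a_\eta)=1$ and $\varphi(\bar a_\eta,\bar a_\xi)=0$.
\item For every $n$-tuple $\bar c$ in $B_I$ there is a countable $I_0\subseteq I$ such that $\varphi(\bar a_\xi,\bar c)=\varphi(\bar a_\eta,\bar c)$ and $\varphi(\bar c,\bar a_\xi)=\varphi(\bar c,\bar a_\eta)$ whenever $\xi<\eta$ and $[\xi,\eta]\cap I_0=\emptyset$.
\end{enumerate}
Then the algebras $B_I$ fall into $2^\kappa$ isomorphism classes.\qed
\end{lemma}

\begin{lemma}\label{L.many}
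If $\bbF$ detects order and $\kappa\geq\aleph_2$, then the algebras $\bbF(I)$ with $|I|=\kappa$ have density character $\kappa$ and fall into $2^\kappa$ isomorphism classes.
\end{lemma}

\begin{proof}
Let $a$ and $b$ be as in Definition~\ref{D.order}. The distance $\|a_\xi-a_\eta\|$ is the same for all $\xi<\eta$. It is nonzero because $\|[a_0,b_1]\|\neq\|[a_2,b_1]\|$ in $\bbF(\{0,1,2\})$. So $\bbF(I)$ has density character $|I|$ for infinite $I$.

Put $\bar a_\xi=(a_\xi,b_\xi)$ and $\varphi(\bar x,\bar y)=g(\|[x_1,y_2]\|)$, where the continuous function $g\colon\bbR\to[0,1]$ is chosen so that (1) of Lemma~\ref{L.FK} holds. Every tuple $\bar c$ lies in $\bbF(I_0)$ for a countable $I_0$. If $[\xi,\eta]\cap I_0=\emptyset$, then the order isomorphism $I_0\cup\{\xi\}\to I_0\cup\{\eta\}$ that fixes $I_0$ induces an isomorphism which fixes $\bar c$ and sends $\bar a_\xi$ to $\bar a_\eta$. This gives (2).
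\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.inflations}]
If $\kappa\leq\fc$, use Proposition~\ref{P.small}. Otherwise $\kappa\geq\aleph_2$ and $A$ is $\cZ$-stable, and we use Proposition~\ref{P.Z} and Lemma~\ref{L.many}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.AM}]
For $\kappa\geq\aleph_2$, Proposition~\ref{P.AM} and Lemma~\ref{L.many} give $2^\kappa$ AM inflations of $A$. For $\kappa=\aleph_1$ take the inflations given by Proposition~\ref{P.small}. Every finite subset of such an algebra lies arbitrarily close to a full matrix subalgebra, and in density character $\aleph_1$ this property implies AM (\cite[Theorem~1.3]{FK1}). In both cases Lemma~\ref{L.invariants} identifies the invariant.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C.question}]
In case (2), apply Theorem~\ref{T.inflations} and Lemma~\ref{L.invariants} to $A\otimes\cZ$. That a simple unital $A$ with weakly unperforated $K_0$ has the same invariant as $A\otimes\cZ$ is due to Gong, Jiang and Su (\cite[Theorem~1]{GJS}). In case (1), apply the same two results to $A$, unless $A$ is of type I. Then $A$ is a matrix algebra or the algebra of compact operators, and case (2) applies.
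\end{proof}

\section{Non-existence}\label{S.bound}

For a unital \cstar-algebra $B$, Robert and R\o rdam define $\dv_k(B)$ as the least $N$ for which there are $x_1,\dots,x_N\in\Cu(B)$ with
\[
kx_j\leq\langle1\rangle\leq x_1+\dots+x_N\qquad\text{for all }j.
\]
They prove that $\dv_k(B)$ is finite if and only if $B$ has no nonzero representation of dimension less than $k$ (\cite[\S 5]{RR}). If there is a unital $^*$-homomorphism from $B$ to $B'$, then $\dv_k(B')\leq\dv_k(B)$. We show that in a simple algebra, size alone bounds the growth of these numbers.

\begin{lemma}\label{L.ErdosRado}
There is $f\colon\bbN\to\bbN$ such that every simple unital \cstar-algebra $B$ of density character greater than $\fc$ satisfies $\dv_k(B)\leq f(k)$ for all large $k$.
\end{lemma}

\begin{proof}
For $m\geq1$ let $U_{m,n}$ be the universal unital \cstar-algebra generated by contractions $a_i$, for $i<n$, and by elements $c_{ijl}$ and $d_{ijl}$ of norm at most $m$, subject to
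\[
\textstyle\sum_{l<m}c_{ijl}(a_i-a_j)d_{ijl}=1\qquad\text{for }i<j<n.
\]
In every nonzero representation, the images of the $a_i$ are at mutual distance at least $m^{-3}$. The unit ball of a matrix algebra is compact, so there is $n(m,k)$ such that $U_{m,n(m,k)}$ has no nonzero representation of dimension less than $k$. Let $f(k)=\max_{m\leq k}\dv_k(U_{m,n(m,k)})$.

Let $B$ be as in the statement. For distinct contractions $a,a'\in B$, simplicity gives an $m$ such that $\sum_{l<m}c_l(a-a')d_l=1$ for some $c_l$ and $d_l$ of norm at most $m$. Colour $\{a,a'\}$ by the least such $m$. By the Erd\H os--Rado theorem $\fc^+\to(\aleph_1)^2_{\aleph_0}$, there is an infinite homogeneous set, of colour $m$ say. Then every $U_{m,n}$ maps unitally into $B$, and $\dv_k(B)\leq f(k)$ for $k\geq m$.
\end{proof}

The algebra in the next lemma is a Villadsen algebra of the second type (\cite{Vil2}). Such algebras were used in \cite{RR} to obtain large divisibility numbers. The idea of using an Euler class to make off-diagonal corners vanish also appears in the recent construction, by Elliott, Li and Niu, of a simple algebra that is not singly generated (\cite{ELN}).

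\begin{lemma}\label{L.Villadsen}
For every nondecreasing sequence of positive integers $C_n$ there is a simple, separable, unital, infinite-dimensional AH algebra $A$ with the following property. For every $n$, every \cstar-subalgebra of $A$ generated by $1$ and $C_n$ self-adjoint elements has a unital representation on $\bbC^{2^n}$.
\end{lemma}

\begin{proof}
Let $P_i$ be the complex projective space of dimension $4^iC_i$, with the tautological line bundle $L_i$, and let $Y_n=\prod_{i<n}P_i$. Choose $t_n\in Y_n$ so that for every $j$ the projections of the $t_n$, for $n\geq j$, are dense in $Y_j$. Suppressing pullbacks, define Hermitian bundles $E_n$ of rank $2^n$ over $Y_n$ by
\[
E_0=\bbC,\qquad E_{n+1}=E_n\oplus(E_n(t_n)\otimes L_n).
\]
Let $A_n$ be the algebra of continuous endomorphisms of $E_n$, and let $A$ be the inductive limit along the maps $a\mapsto a\oplus(a(t_n)\otimes1)$. The image of a nonzero element of $A_j$ in some later $A_n$ vanishes nowhere and is therefore full. So $A$ is simple.

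Fix $j>n$ and $C_n$ self-adjoint elements of $A_j$. Over $\{t_n\}\times\prod_{n\leq i<j}P_i$ we have $E_j=\bbC^{2^n}\oplus E'$, where $E'\cong\bigoplus_{n\leq i<j}L_i^{\oplus2^i}$. The corners of our elements that map $\bbC^{2^n}$ into $E'$ together form a section of $(E')^{\oplus2^nC_n}$. The Euler class of this bundle is
\[
\textstyle\prod_{n\leq i<j}c_1(L_i)^{2^{n+i}C_n},
\]
which is nonzero because $2^{n+i}C_n\leq4^iC_i$. Hence the section vanishes at some point. Evaluating at this point and compressing to $\bbC^{2^n}$, we obtain a unital completely positive map $\psi\colon A_j\to M_{2^n}(\bbC)$ such that $\psi(g^2)=\psi(g)^2$ for each of the given elements $g$. By Arveson's extension theorem, $\psi$ extends to $A$.

Given $C_n$ self-adjoint elements of $A$, apply this to a sequence of better and better approximations, and take a point-norm cluster point of the resulting maps. Its multiplicative domain contains the given elements.
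\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.bound}]
With $f$ as in Lemma~\ref{L.ErdosRado}, apply Lemma~\ref{L.Villadsen} to a sequence such that $C_n\geq2(2^n+2)f(2^n+1)$. Fix $n$, let $k=2^n+1$, and suppose that $N=\dv_k(A)\leq f(k)$. By the compactness of $\langle1\rangle$ and \cite[Lemmas~2.3 and~2.4]{RR}, there are $b_j\in A_+$ and $e_{ij},d_j\in A$, for $i<k$ and $j<N$, such that
\[
\textstyle e_{ij}^*e_{ij}=b_j,\qquad e_{ij}^*e_{i'j}=0\ \text{ for }i\neq i',\qquad\sum_jd_jb_jd_j^*=1.
\]
The $e_{ij}$ and $d_j$ have $2N(k+1)\leq C_n$ real and imaginary parts, so the algebra that they generate has a unital representation on $\bbC^{2^n}$. In this representation $k\cdot\operatorname{rank}(b_j)\leq2^n$. Hence every $b_j$ is sent to $0$, contradicting the last relation.

Thus $\dv_k(A)>f(k)$ for infinitely many $k$. The numbers $\dv_k$ depend only on the Cuntz semigroup and the class of the unit, so Lemma~\ref{L.ErdosRado} gives the first assertion. The second follows from Lemma~\ref{L.invariants}.
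\end{proof}

\section{Concluding remarks}

The algebras $A$ and $A\otimes\cZ$ always have the same $K$-groups, traces and pairing. If the order and the scale on $K_0$ are omitted from the invariant, as is now common, then Theorem~\ref{T.inflations} answers the question of \cite{FM} for all $A$ and all $\kappa$. With the order included, what remains of its unital case is the following.

\begin{question}
Suppose that $A$ is separable, simple, unital and nuclear, that $K_0(A)$ is not weakly unperforated, and that $\kappa>\fc$. Is $\Ell(A)$ the invariant of one, or of $2^\kappa$, simple nuclear \cstar-algebras of density character $\kappa$?
\end{question}

By Theorem~\ref{T.bound}, a construction that applies to all simple nuclear algebras above $\fc$ will sometimes have to change the Cuntz semigroup. We also do not know how close the assumption of $\cZ$-stability in Theorem~\ref{T.inflations} is to being necessary.

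\begin{question}
If a separable, simple, unital, nuclear \cstar-algebra has an inflation of density character greater than $\fc$, must it be $\cZ$-stable?
\end{question}

\end{document}
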